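\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cv}{\mathrm{cv}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dat}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pc}{pc}

\title{Backward Busemann points of Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Busemann points of Outer space for the backward Lipschitz metric in every rank. Each of them is given, uniquely up to scale, by a metric on a proper free factor system together with finitely many ergodic currents subject to an explicit condition. We also determine all backward horofunctions up to bounded error, and we show that Busemann points are nowhere dense in the backward horoboundary when the rank is at least $3$.
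\end{abstract}

\maketitle

\section{Introduction}

A point $y$ in a metric space $(X,d)$ with basepoint $b$ is determined by the function $x\mapsto d(y,x)-d(y,b)$. Under mild assumptions, these functions form a precompact family. Their limits as $y$ leaves every compact set are the \emph{horofunctions} of Gromov \cite{Gromov}, which make up the \emph{horoboundary}, and the limits along almost-geodesic rays are the \emph{Busemann points} of Rieffel \cite{Rieffel}. An asymmetric metric has two horoboundaries \cite{WalshThurston}. The formula above defines the \emph{backward} one, and exchanging the arguments of $d$ defines the \emph{forward} one.

Walsh determined the Busemann points of finite-dimensional normed spaces \cite{WalshNormed} and of Hilbert geometries \cite{WalshHilbert}. On Teichm\"uller space, he showed that all forward horofunctions of the Thurston metric are Busemann points \cite{WalshThurston}, and he expressed the Busemann points of the Teichm\"uller metric in terms of the ergodic components of measured foliations \cite{WalshTeich}.

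Let $F$ be a free group of rank $N\geq2$ and let $\CV$ be its Outer space \cite{CV}, equipped with the asymmetric Lipschitz metric \cite{FM}. Horbez \cite{Horbez} identified the forward horoboundary of $\CV$ with a quotient of the Culler--Morgan boundary, and its Busemann points with the trees with dense orbits. In the backward direction, he expressed horofunctions in terms of geodesic currents and proved that the compactification is infinite-dimensional when $N\geq3$, but he obtained a full description only for $N=2$ \cite[Section 4]{Horbez}. For $N\geq 3$, this left open which currents occur and which horofunctions are Busemann points. We answer the second question completely and the first one up to bounded error.

To state the results, write $\ip T\eta$ for the length of a current $\eta$ in a marked metric graph $T$, and $\varphi_\eta(e)$ for the weight that $\eta$ gives to an edge $e$. If $\calA$ is a free factor system, possibly empty, let $\cv(\calA)$ be the product of the unprojectivized Outer spaces of its factors. For $H\in\cv(\calA)$, let $\lambda_H(T)$ be the supremum of the length ratios $\ell_T(g)/\ell_H(g)$ over the non-trivial $g\in F$ carried by $\calA$, with $\lambda_H=0$ if $\calA$ is empty.

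\begin{defn}
A current $\eta$ is \emph{null relative to $\calA$} if
\[
\inf_{(\Gamma,K)}\ \sum_{e\not\subset K}\varphi_\eta(e)=0,
\]
where $\Gamma$ ranges over marked graphs and $K$ over the subgraphs of $\Gamma$ that represent $\calA$. A \emph{datum} is a triple $\dat=(\calA,H,\{\eta_1,\ldots,\eta_k\})$, where $H\in\cv(\calA)$, $k\geq0$, and the $\eta_i$ are pairwise non-proportional ergodic currents, none carried by $\calA$, whose sum is null relative to $\calA$. We set
\[
f_\dat(T)=\max\{\lambda_H(T),\ip T{\eta_1},\ldots,\ip T{\eta_k}\}.
\]
The datum is \emph{proper} if $\calA\neq\{[F]\}$ and $f_\dat\neq0$.
\end{defn}

A current is null relative to the empty system when its word length can be made arbitrarily small by a change of basis. The attracting current of a fully irreducible automorphism is an example.

\begin{thm}\label{thm:classification}
Let $N\geq2$. Up to additive constants, the backward Busemann points of $\CV$ are exactly the functions $\log f_\dat$ where $\dat$ is a proper datum. Two proper data give the same point if and only if they differ by a rescaling $(\calA,H,\{\eta_i\})\mapsto(\calA,H/c,\{c\eta_i\})$ with $c>0$.
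\end{thm}

We say that a current $\eta$ is \emph{thin} if $\inf_{T\in\CV}\ip T\eta=0$, where the graphs in $\CV$ have volume $1$. Thinness can be read off from Whitehead graphs (Proposition \ref{prop:thin}).

\begin{thm}\label{thm:coarse}
Let $N\geq 2$. Every backward horofunction of $\CV$ is at bounded distance from $\log\ip\cdot\eta$ for some non-zero thin current $\eta$. Conversely, for every non-zero thin current $\eta$, the function $\log\ip\cdot\eta$ is at bounded distance from a backward horofunction.
\end{thm}

We do not give an exact parametrization of the horofunctions that are not Busemann points. Our last result shows that they are abundant.

\begin{thm}\label{thm:nowhere}
If $N\geq3$, then the Busemann points form a nowhere dense subset of the backward horoboundary of $\CV$.
\end{thm}

The corresponding statement for the Teichm\"uller metric is due to Azemar and Fortier Bourque \cite{AFB}. We use their two-step scheme, in which an explicit family is shown to be dense among Busemann points and its members are then approached by limits of Dehn twists. In their setting, the two steps rest on an approximation theorem of Lenzhen and Masur \cite{LM} and on a failure of smoothness of extremal length. Here the first step requires an approximation theorem for currents (Theorem \ref{thm:approx}), and the second is a count of linear pieces. We also use the observation of Namazi, Pettet and Reynolds \cite{NPR} that distinct ergodic currents concentrate on distinct edges along an unfolding sequence. They assume that the sequence has no stabilized subgraph, which we cannot do, so we prove the versions that we need.

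After fixing notation in Section \ref{sec:defs}, we relate thin currents to unfolding sequences in Section \ref{sec:thin}. Theorem \ref{thm:classification} is proved in Section \ref{sec:data} by induction on the rank. Section \ref{sec:approx} contains the approximation theorem, which implies that the functions $\log\lambda_H$ are dense among Busemann points. In Section \ref{sec:twists}, we compute some limits of twists and deduce Theorems \ref{thm:coarse} and \ref{thm:nowhere}.

\section{Definitions and notation}\label{sec:defs}

Background for this section can be found in \cite{CV,FM,Horbez} for Outer space and in \cite{Martin,Kapovich,KL} for currents.

\subsection{Outer space and the Lipschitz metric}

A \emph{marked graph} is a finite connected graph whose vertices have valence at least $2$, with an identification of its fundamental group with $F$ up to conjugation. Its \emph{natural vertices} are those of valence at least $3$. They cut it into at most
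\[
D:=3N-3
\]
\emph{natural edges}. We denote the space of marked metric graphs by $\cv=\cv(F)$, the subspace of graphs of volume $1$ by $\CV$, and we fix a basepoint $b\in\CV$. For an infinite cyclic group $A$, the space $\cv(A)$ consists of circles.

Let $\Lambda(G,T)$ be the least Lipschitz constant of a map $G\to T$ compatible with the markings. The \emph{Lipschitz metric} on $\CV$ is $d=\log\Lambda$. By a theorem of White \cite[Proposition 3.15]{FM},
\[
\Lambda(G,T)=\max_{g\neq1}\frac{\ell_T(g)}{\ell_G(g)},
\]
and the maximum is attained on a set of \emph{candidates} that depends only on $G$ and whose cardinality is at most a constant $c_N$.

\subsection{Currents}

A \emph{line} is an unordered pair of distinct points of $\partial F$, and a \emph{current} is an $F$-invariant Radon measure on the space of lines. If $w$ is a reduced edge path in a marked graph, its \emph{frequency} $\varphi_\eta(w)$ is the $\eta$-measure of the set of lines that pass through a given lift of $w$ to the universal cover. The frequencies in any one marked graph define the topology on currents. We set
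\[
\ip T\eta=\sum_e\ell_T(e)\varphi_\eta(e).
\]
The set $\{\eta:\ip T\eta\leq1\}$ is compact. Every $g\neq1$ has a \emph{counting current} $\eta_g$ with $\ip T{\eta_g}=\ell_T(g)$, and the multiples of counting currents are dense. Therefore
\begin{equation}\label{eq:lip}
\ip T\eta\leq\Lambda(G,T)\ip G\eta .
\end{equation}
We fix a rose $R$ with petals of length $1$ and write $\|\eta\|=\ip R\eta$.

Given a marked graph, currents correspond to finite measures on the set of bi-infinite reduced edge paths $(x_j)_{j\in\mathbb Z}$ that are invariant under shift and reversal. The set of paths with $x_0x_1\cdots$ beginning with $w$ has measure $\varphi_\eta(w)/2$. In $R$, the total mass is $\|\eta\|$.

A non-zero current is \emph{ergodic} if it spans an extreme ray of the cone of currents, as counting currents do. Its measure is then the average of a shift-ergodic measure and its reverse. Hence non-proportional ergodic currents have mutually singular measures. Moreover, if $\eta$ is ergodic, then by Birkhoff's theorem, for almost every path in $R$ and every reduced word $w$,
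\begin{equation}\label{eq:birkhoff}
\frac1r\,\#\{\text{occurrences of }w^{\pm1}\text{ in }x_0\cdots x_{r-1}\}\longrightarrow\frac{\varphi_\eta(w)}{\|\eta\|}.
\end{equation}

\subsection{Free factor systems}

A \emph{free factor system} is a set of conjugacy classes $\calA=\{[A_1],\ldots,[A_r]\}$, where $r\geq0$, the $A_j$ are non-trivial, and $F=A_1*\cdots*A_r*C$ for some $C$. It is \emph{proper} if it is not $\{[F]\}$. A subgraph $K$ of a marked graph $\Gamma$ \emph{represents} the system formed by the fundamental groups of its non-contractible components. This system is proper if and only if $K\neq\Gamma$.

An element is \emph{carried} by $\calA$ if it is conjugate into some $A_j$. A line is carried if it lies in the boundary of a conjugate of some $A_j$, and a current is carried if all the lines in its support are. If every element of a finitely generated subgroup is carried by $\calA$, then that subgroup is conjugate into some $A_j$ \cite[I.6.5]{Serre}. In particular, $\calA$ is determined by the elements that it carries.

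For $T\in\cv$ and a free factor $A$, let $T_A\in\cv(A)$ be the core of the cover of $T$ associated with $A$, and let $T|\calA=(T_{A_j})_j\in\cv(\calA)$. A current $\alpha$ carried by $\calA$ is the same as a tuple of currents on the $A_j$. Thus $\ip H\alpha$ makes sense for $H\in\cv(\calA)$, and $\ip T\alpha=\ip{T|\calA}\alpha$. We have
\begin{equation}\label{eq:lambdaH}
\lambda_H(T)=\max_j\Lambda(H_j,T_{A_j})=\max\{\ip T\alpha:\alpha\text{ carried by }\calA,\ \ip H\alpha\leq1\}.
\end{equation}

The following compactness statement is standard.

\begin{lem}\label{lem:bounded}
Let $G_n\in\cv$ be such that $\Lambda(G_n,b)$ is bounded. Along a subsequence, there are subgraphs $K_n\subset G_n$ of bounded volume, made of all the natural vertices and some natural edges, such that the lengths of the other natural edges tend to infinity, the $K_n$ represent the same system $\calA$, and $G_n|\calA$ converges in $\cv(\calA)$. In particular, if $\vol(G_n)$ is bounded, then a subsequence converges in $\cv$.
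\end{lem}

\begin{proof}
We may assume that the combinatorial type of $G_n$ is constant and that the length of each natural edge converges in $[0,\infty]$. This defines $K_n$. A maximal tree in a component of $K_n$ gives a basis of its fundamental group made of based loops of bounded length. Their images in $b$ also have bounded length, so only finitely many such bases occur up to conjugation. We may thus assume that $\calA$ and the marked graphs underlying $G_n|\calA$ are constant. No loop collapses in the limit since $\ell_{G_n}(g)\geq\ell_b(g)/\Lambda(G_n,b)$.
\end{proof}

\subsection{The backward horoboundary}

It is convenient to work multiplicatively. Let $\calC$ be the cone of positive functions on $\cv$ that are pointwise limits of the functions $\lambda_G=\Lambda(G,\cdot)$ with $G\in\cv$, equipped with pointwise convergence. Taking logarithms and restricting to $\CV$ identifies the slice $\{f(b)=1\}$ with the backward horofunction compactification, which is compact and metrizable \cite[Sections 2 and 4]{Horbez}. The horoboundary corresponds to $\partial\calC:=\calC\setminus\{\lambda_G:G\in\cv\}$. By Lemma \ref{lem:bounded},
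\begin{equation}\label{eq:volume}
\lambda_{G_n}\to f\in\partial\calC\quad\Longrightarrow\quad\vol(G_n)\to\infty.
\end{equation}

A \emph{backward almost-geodesic ray} is a map $\gamma$ from an unbounded subset of $[0,\infty)$ containing $0$ to $\CV$ such that
\[
d(\gamma(t),\gamma(s))+d(\gamma(s),\gamma(0))-t\to0\quad\text{as }t\geq s\to\infty.
\]
Such a ray converges in the compactification. We let $\calB\subset\partial\calC$ be the cone over the set of Busemann points obtained in this way. The next lemma is the usual criterion of vanishing detour cost (see \cite{WalshThurston}).

\begin{lem}\label{lem:criterion}
A function $f\in\partial\calC$ belongs to $\calB$ if and only if there are $G_n\in\cv$ such that $\lambda_{G_n}\to f$ and $f(G_n)\to1$.
\end{lem}

\begin{proof}
In terms of $G_t=e^t\gamma(t)$, the almost-geodesic condition says that $\Lambda(G_t,G_0)\to1$ and $\Lambda(G_t,G_s)\to1$ as $t\geq s\to\infty$. The limit $f$ of $\lambda_{G_t}$ then satisfies $f(G_s)\to1$. The criterion is invariant under $(f,G_n)\mapsto(cf,G_n/c)$, so it is necessary. Conversely, normalize so that $f(b)=1$ and pass to a subsequence along which $t_n=\log\vol(G_n)$ is positive and increases to infinity, and $|\log\Lambda(G_m,G_n)|<1/n$ for $m>n$. Then $\gamma(0)=b$ and $\gamma(t_n)=e^{-t_n}G_n$ define an almost-geodesic ray.
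\end{proof}

\section{Thin currents}\label{sec:thin}

The goal of this section is a quantitative form of the cut vertex lemma of Whitehead and Stallings \cite{Whitehead,Stallings}. Whitehead graphs of currents appear in \cite{Martin}, and the link between cut vertices and folds is used in \cite{HW}.

Let $\eta$ be a current, let $\Gamma$ be a marked graph, and let $c>0$. For a natural vertex $v$, let $W_v^c$ be the graph whose vertices are the directions at $v$ and whose edges are the turns of frequency at least $c$. We say that $\Gamma$ is \emph{$c$-taut} for $\eta$ if every $W_v^c$ is connected after the removal of any one vertex, and \emph{taut} if it is $c$-taut for some $c>0$. For small $c$, the edges of $W^c_v$ are the turns taken by the lines in the support of $\eta$.

An \emph{unfolding sequence} for $\eta$ is a sequence of marked graphs
\[
R=\Gamma_N\longleftarrow\Gamma_{N+1}\longleftarrow\Gamma_{N+2}\longleftarrow\cdots
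\]
in which $\Gamma_n$ has $n$ edges, all of length $1$, each map folds two edges together and respects the markings, and no line in the support of $\eta$ is folded. For any current supported in the support of $\eta$, these maps send the measure on paths in $\Gamma_n$ to the measure on paths in $\Gamma_s$ for $s\leq n$. In particular, the frequency of an edge of $\Gamma_s$ is the sum of the frequencies of its preimages in $\Gamma_n$. We denote the length of a natural edge $e$ of $\Gamma_n$ by $|e|$.

\begin{lem}\label{lem:taut}
If some marked graph is $c$-taut for $\eta$, then $\ip G\eta\geq c\vol(G)$ for every $G\in\cv$.
\end{lem}

\begin{proof}
Let $e$ be an edge of $G$. A lift of $e$ partitions $\partial F$ into two non-empty clopen sets $U$ and $U'$, and $\varphi_\eta(e)$ is the measure of the set of lines joining them. We show that $\varphi_\eta(e)\geq c$.

In the universal cover of the $c$-taut graph, call an oriented natural edge \emph{mixed} if the set of ends that it points to meets both $U$ and $U'$. Mixed edges exist: if no edge leaving a natural vertex is mixed, then one points into $U$, another points into $U'$, and the reverse of a third is mixed. There is no infinite ray of mixed edges since $U$ is clopen. Hence some mixed edge ends at a vertex $v$ where none of the onward directions is mixed. Some of these point into $U$ and the others into $U'$, and both kinds occur. As $W_v^c$ minus the backward direction is connected, a turn of frequency at least $c$ joins the two kinds. All the lines through this turn join $U$ to $U'$.
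\end{proof}

\begin{prop}\label{prop:thin}
The following are equivalent for a current $\eta$:
\begin{enumerate}
\item $\eta$ is thin;
\item no marked graph is taut for $\eta$;
\item $\eta$ admits an unfolding sequence.
\end{enumerate}
In particular, a current supported in the support of a thin current is thin.
\end{prop}

\begin{proof}
Lemma \ref{lem:taut} shows that (1) implies (2). Also (3) implies (1), because $\ip{\Gamma_n}\eta=\|\eta\|$ while $\vol(\Gamma_n)=n$.

Assume (2) and suppose that $\Gamma_n$ has been constructed. There is a natural vertex $v$, an oriented edge $p$ leaving $v$, and a partition of the other directions at $v$ into non-empty sets $S_1$ and $S_2$ such that no line in the support turns from $S_1$ to $S_2$. Split $v$ into $v_1$ and $v_2$, attach the directions of $S_j$ to $v_j$, and replace $p$ by two edges $p_1$ and $p_2$ that run from $v_1$ and $v_2$ to the terminal vertex of $p$. If $p$ is a loop, this terminal vertex is the $v_j$ for which $\bar p\in S_j$. The resulting graph $\Gamma_{n+1}$ has no vertex of valence $1$, and folding $p_1$ with $p_2$ is a homotopy equivalence onto $\Gamma_n$. Each line in the support lifts to $\Gamma_{n+1}$: a passage through $p$ is lifted to $p_j$ when the turn at the origin of $p$ involves $S_j$. The lift is reduced because its image is, so the line is not folded.
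\end{proof}

We can now recognize the boundary points of $\calC$. The first assertion below is from \cite[Section 4]{Horbez}.

\begin{cor}\label{cor:boundary}
Every $f\in\calC$ can be written as $\max_j\ip\cdot{\sigma_j}$ for at most $c_N$ currents $\sigma_j$. Moreover, $f\in\partial\calC$ if and only if $\inf_{\CV}f=0$.
\end{cor}

\begin{proof}
Let $\lambda_{G_n}\to f$ and let $\sigma_j^n$ be the counting currents of the candidates of $G_n$, scaled to have length $1$ in $G_n$. Since $\ip b{\sigma^n_j}\leq\lambda_{G_n}(b)$, we may assume that $\sigma_j^n\to\sigma_j$, and then $f=\max_j\ip\cdot{\sigma_j}$.

If $f=\lambda_G$, then $f\geq1/\vol(G)$ on $\CV$ because homotopy equivalences between marked graphs are onto. Suppose instead that $f\in\partial\calC$. If $\sigma=\sum_j\sigma_j$ were not thin, then some graph would be $2c$-taut for $\sigma$, hence $c$-taut for $\sum_j\sigma_j^n$ for large $n$. Lemma \ref{lem:taut} would give $c\vol(G_n)\leq c_N$, contrary to \eqref{eq:volume}. So $\sigma$ is thin, and $f\leq\ip\cdot\sigma$ has infimum zero.
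\end{proof}

\section{Busemann points and their data}\label{sec:data}

The main step towards Theorem \ref{thm:classification} is to build a sequence of graphs from a datum. For the sake of induction, we allow rank one and data that are not proper.

\begin{prop}\label{prop:realize}
Let $\dat=(\calA,H,\{\eta_1,\ldots,\eta_k\})$ be a datum on a free group $F$ of rank $N\geq1$. Then $k$ is bounded in terms of $N$, and there are $G_n\in\cv(F)$ such that
\begin{enumerate}
\item[(a)] $\limsup_n\lambda_{G_n}(T)\leq f_\dat(T)$ for every $T\in\cv(F)$;
\item[(b)] $\ip{G_n}{\eta_i}\to1$ for every $i$;
\item[(c)] $\ell_{G_n}(g)=\ell_H(g)$ if $g$ is carried by $\calA$, and $\ell_{G_n}(g)\to\infty$ for every other $g\neq1$.
\end{enumerate}
\end{prop}

The graphs $G_n$ will be obtained by modifying an unfolding sequence $(\Gamma_n)$. Apply Lemma \ref{lem:bounded} to such a sequence. The subgraphs $K_n$ have boundedly many edges, so along a further subsequence the maps $K_n\to R$ are all isomorphic to one map $K\to R$. We call the system $\calA'$ represented by $K$ a \emph{stable system} of the sequence. It is proper since $\vol(\Gamma_n)\to\infty$. The next lemma says that we can prescribe the metric on $\calA'$ and the lengths of the remaining currents independently.

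\begin{lem}\label{lem:graft}
Let $N\geq 2$, let $\calA'$ be a stable system of an unfolding sequence for a current $\zeta$, and let $H'\in\cv(\calA')$. Let $\eta_1,\ldots,\eta_r$ be pairwise non-proportional ergodic currents supported in the support of $\zeta$ and not carried by $\calA'$. Then $r\leq D$, and there are $G_n\in\cv$ containing $H'$ as a marked metric subgraph such that the lengths of the edges outside $H'$ tend to infinity, $\ip{G_n}{\eta_i}\to1$ for each $i$, and
\[
\limsup_n\lambda_{G_n}(T)\leq\max\{\lambda_{H'}(T),\ip T{\eta_1},\ldots,\ip T{\eta_r}\}\quad\text{for every }T\in\cv.
\]
\end{lem}

\begin{proof}
We work along the subsequence that defines $K$. Write $\varphi_i=\varphi_{\eta_i}$, and for a subgraph $Z\subset\Gamma_n$, let $m_i(Z)$ be the sum of $\varphi_i$ over its edges. Thus $m_i(\Gamma_n)=\|\eta_i\|$, and $m_i(e)=|e|\varphi_i(e)$ for a natural edge $e$. Label the natural edges outside $K$ independently of $n$, and pass to a subsequence along which all the $m_i(e)$ converge. Say that such an edge $e$ has \emph{type $i$} if the limit of $m_i(e)$ is positive. Note that $\varphi_i(e)\to0$ since $|e|\to\infty$.

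We first claim that $m_i(K)\to0$. Let $Z_M$ be the set of paths $(x_j)$ in $R$ such that $x_{-M}\cdots x_M$ lifts to $K$. These sets decrease to the set of paths that lift entirely to $K$. The latter is closed and invariant, so it has measure zero because $\eta_i$ is ergodic and not carried by $\calA'$. A path in $\Gamma_n$ whose $0$-th edge is in $K$ either projects into $Z_M$ or crosses an extreme edge of some $e\not\subset K$ within $M$ steps. Hence $m_i(K)$ is at most the measure of $Z_M$ plus $2(2M+1)\sum_{e\not\subset K}\varphi_i(e)$. The claim follows, and so every type occurs.

Next, let $e$ have type $i$. Its image $w_e$ in $R$ is a reduced word since $\varphi_i(e)>0$. Fix a word $w$ and $\eps>0$, and call a word of length $M$ \emph{bad} if the proportion of occurrences of $w^{\pm1}$ in it differs from $\varphi_i(w)/\|\eta_i\|$ by more than $\eps$. For large $M$, the paths that begin with a bad word have measure at most $\eps$ by \eqref{eq:birkhoff}. The subpaths of $e$ of length $M$ define disjoint sets of paths in $\Gamma_n$, each of measure $\varphi_i(e)/2$, so at most $2\eps|e|/m_i(e)$ of them are bad. By averaging over these subpaths, we see that the proportion of occurrences of $w^{\pm1}$ in $w_e$ tends to $\varphi_i(w)/\|\eta_i\|$. Append at most one letter to $w_e$ to get a cyclically reduced word $g_e$. Then
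\begin{equation}\label{eq:generic}
\eta_{g_e}/|e|\longrightarrow\eta_i/\|\eta_i\|.
\end{equation}
In particular, an edge has at most one type, so that $r\leq D$.

Let $H^+$ be the union of $H'$ with one point for each contractible component of $K$, and fix a Lipschitz homotopy equivalence $\rho:K\to H^+$ compatible with the markings. Define $G_n$ by attaching the natural edges $e\not\subset K$ to $H^+$ by means of $\rho$, and mark it using the resulting homotopy equivalence $\Gamma_n\to G_n$. Give $e$ the length $|e|/\|\eta_i\|$ if it has type $i$. Give it the length $C_n|e|$ if it has no type, where $C_n\to\infty$ so slowly that $C_nm_i(e)\to0$ for all such $e$ and all $i$.

Since $\rho$ is a homotopy equivalence, tightening the image in $G_n$ of a reduced loop of $\Gamma_n$ cancels no edge outside $H'$. By density of counting currents, these edges have the same frequencies in $G_n$ as in $\Gamma_n$, and the contribution of $H'$ to $\ip{G_n}{\eta_i}$ is $O(m_i(K))$. Therefore
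\[
\ip{G_n}{\eta_i}=\sum_{e\text{ of type }i}\frac{m_i(e)}{\|\eta_i\|}+o(1)\longrightarrow1.
\]

Finally, fix $T$ and a map $\theta:R\to T$ compatible with the markings. By \eqref{eq:lambdaH}, there is a $\lambda_{H'}(T)$-Lipschitz map $H^+\to T$ whose composition with $\rho$ is homotopic to $K\to R\to T$. The homotopy does not depend on $n$. Hence this map extends to a map $G_n\to T$, compatible with the markings, that sends each $e$ at constant speed to a path of length at most $L_e+O(1)$, where $L_e$ is the length of $\theta(w_e)$ after tightening. If $e$ has no type, then $L_e=O(|e|)$ and the speed tends to $0$. If $e$ has type $i$, then $L_e=\ell_T(g_e)+O(1)$ by bounded cancellation \cite{Cooper}, and the speed is at most $\ip T{\eta_i}+o(1)$ by \eqref{eq:generic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
If $\calA=\{[F]\}$, then $k=0$ and we take $G_n=H$. If $N=1$ and $\calA$ is empty, then no non-zero current is null, so $k=0$ and we take a circle of length $n$. Assume now that $N\geq2$, that $\calA$ is proper, and that the result holds in lower rank.

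Let $\sigma$ be a convergent series of positive multiples of the counting currents of all the elements carried by $\calA$, and let $\zeta=\sigma+\sum_i\eta_i$. If a subgraph represents $\calA$, then there is an edge outside it and $\sigma$ vanishes on that edge. As $\sum_i\eta_i$ is null, there are therefore marked graphs with an edge of arbitrarily small $\zeta$-frequency. Placing almost all the volume on this edge shows that $\zeta$ is thin. Take an unfolding sequence for $\zeta$ and a stable system $\calA'$, represented by $K$. An element carried by $\calA$ has constant length in $\Gamma_n$, so its loop lies in $K$ for large $n$. Thus each factor of $\calA$ is conjugate into a factor of $\calA'$.

For $[A]\in\calA'$, let $\calA_A$ be the set of $A$-conjugacy classes of those conjugates of factors of $\calA$ that lie in $A$. Distinct conjugates of factors of $\calA'$ intersect trivially and are their own normalizers, so each factor of $\calA$ appears exactly once among the $\calA_A$. For the same reason, if $K_0\subset\Gamma$ represents $\calA$, then its preimage in $\Gamma_A$ represents $\calA_A$. For a current carried by $A$, the frequency of an edge of $\Gamma$ is the sum of the frequencies of its preimages in $\Gamma_A$. It follows that the sum of the $\eta_i$ carried by $A$ is null relative to $\calA_A$ as a current on $A$. Together with the relevant components of $H$, these currents form a datum on $A$.

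The factors of $\calA'$ have rank less than $N$. Applying the inductive hypothesis to each of them gives a sequence $H'_m\in\cv(\calA')$. By ergodicity, each $\eta_i$ carried by $\calA'$ is carried by a single factor, so it is accounted for. For each $m$, apply Lemma \ref{lem:graft} to $H'_m$ and the remaining $\eta_i$ to get a sequence $(G_{m,n})_n$. This bounds $k$ in terms of $N$, and (a), (b) and (c) hold when we let $n\to\infty$ and then $m\to\infty$. A diagonal sequence satisfies (b), (c), and also (a) for a countable dense set of $T$. The inequality $\lambda_G(T')\leq\Lambda(T,T')\lambda_G(T)$ and the continuity of $f_\dat$ extend (a) to all $T$.
\end{proof}

In the other direction, the datum of a Busemann point is read off from the limiting lengths of currents along a ray.

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Rescaling a datum by $c$ multiplies $f_\dat$ by $c$, so we have to show that $\dat\mapsto f_\dat$ is a bijection from the set of proper data onto $\calB$.

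Let $\dat$ be proper, let $f=f_\dat$, and let $G_n$ be given by Proposition \ref{prop:realize}. Then $f(G_n)\to1$ by (b) and (c). We have $f\leq f(G_n)\lambda_{G_n}$ by \eqref{eq:lip} and \eqref{eq:lambdaH}, so (a) gives $\lambda_{G_n}\to f$. If $f$ were equal to some $\lambda_G$, then $\ell_{G_n}(g)\leq f(G_n)\ell_G(g)$ would be bounded for every $g$, which contradicts (c) as $\calA$ is proper. Hence $f\in\calB$ by Lemma \ref{lem:criterion}.

Now let $f\in\calB$ be arbitrary, let $G_n$ be any sequence as in Lemma \ref{lem:criterion}, and define
\[
L(\eta)=\sup_{T\in\cv}\frac{\ip T\eta}{f(T)}\in[0,\infty].
\]
The inequalities $\ip{G_n}\eta\leq L(\eta)f(G_n)$ and $\ip T\eta\leq\lambda_{G_n}(T)\ip{G_n}\eta$ show that
\begin{equation}\label{eq:L}
L(\eta)=\lim_{n\to\infty}\ip{G_n}\eta .
\end{equation}
In particular, $L$ is additive. The set $\Omega=\{L\leq1\}$ is compact and convex, and $f(T)=\max_{\eta\in\Omega}\ip T\eta$ by Corollary \ref{cor:boundary}. This maximum is attained at a non-zero extreme point of $\Omega$. Such a point has $L=1$ and is ergodic, since by additivity any decomposition $\alpha+\beta$ of it into non-zero currents writes it as a convex combination of $\alpha/L(\alpha)$ and $\beta/L(\beta)$.

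Let $K_n$, $\calA$ and $H=\lim G_n|\calA$ be given by Lemma \ref{lem:bounded}. The system $\calA$ is proper by \eqref{eq:volume}. By \eqref{eq:L}, we have $L(\alpha)=\ip H\alpha$ if $\alpha$ is carried by $\calA$, while $L(\eta_g)=\infty$ if $g$ is not. Thus $\calA$ and $H$ depend only on $f$. Moreover, any current with $L<\infty$ is null relative to $\calA$, because the natural edges outside $K_n$ become arbitrarily long. Let $\calE$ be the set of ergodic currents with $L=1$ that are not carried by $\calA$. Every finite subset of $\calE$ forms a datum with $(\calA,H)$, so $\calE$ is finite by Proposition \ref{prop:realize}. Then $\dat(f)=(\calA,H,\calE)$ is a proper datum, and $f=f_{\dat(f)}$ by \eqref{eq:lambdaH} and the description of the extreme points of $\Omega$.

It remains to see that $f=f_\dat$ implies $\dat=\dat(f)$. We may compute $L$ using the sequence that Proposition \ref{prop:realize} associates with $\dat$. By (c), the data $\dat$ and $\dat(f)$ have the same $\calA$ and $H$. By (b), each current $\eta_i$ of $\dat$ has $L(\eta_i)=1$ and so belongs to $\calE$. If $\calE$ contained another current $\eta$, then adding $\eta/2$ to $\dat$ would give a datum with the same function $f$. The same reasoning would yield $L(\eta/2)=1$, which is absurd.
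\end{proof}

\section{Approximation by free factors}\label{sec:approx}

The ergodic measures on a minimal foliation of a surface can be approximated simultaneously by the components of a multicurve \cite[Theorem C]{LM}. We need a counterpart of this fact in which proper free factor systems replace multicurves.

\begin{thm}\label{thm:approx}
Let $\eta_1,\ldots,\eta_k$ be distinct ergodic currents with $\|\eta_i\|=1$ whose sum is thin, and let $U_i$ be a neighborhood of $\eta_i$. Then there are elements $g_1,\ldots,g_k$, carried by a common proper free factor system, such that $\eta_{g_i}/\|\eta_{g_i}\|\in U_i$ for every $i$.
\end{thm}

Call $g$ an \emph{$i$-loop} if $\eta_g/\|\eta_g\|\in U_i$. Fix an unfolding sequence $(\Gamma_n)$ for $\sum_i\eta_i$. We will find an edge $p$ of some $\Gamma_n$ and an index $i$ such that $p$ is crossed at most once by some $i$-loop, and is avoided by some $j$-loop for each $j\neq i$. Roughly speaking, if there is no such edge, then each $\eta_i$ has to be spread almost evenly over its share of the edges at all times. This is impossible, because unfolding an edge divides its frequency into two parts.

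Write $\varphi_i=\varphi_{\eta_i}$, which is a probability vector on the edges of $\Gamma_n$, and set
\[
\delta=\frac1{500k^2}.
\]
Let $a_i(n)$ be the largest number $a$ such that the edges of $\Gamma_n$ with $\varphi_i\geq a$ have total frequency at least $\delta$. The edges with $\varphi_i>a_i(n)$ then have total frequency less than $\delta$, which implies $a_i(n)>1/(2n)$. The sequence $a_i(n)$ is non-increasing, because the frequency of an edge is shared among its preimages.

We first construct loops by following a typical line until it returns to its initial edge.

\begin{lem}\label{lem:loops}
There is a constant $\kappa>0$ such that for every $n$, every $i$, and every edge $p$ of $\Gamma_n$:
\begin{enumerate}
\item if $\varphi_i(p)\leq\kappa/n$, then some $i$-loop avoids $p$;
\item if $\varphi_i(p)\leq\min\{\kappa,(1-\delta)a_i(n)\}$, then some $i$-loop crosses $p$ at most once.
\end{enumerate}
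\end{lem}

\begin{proof}
Let $(X_s)$ be the stationary random path in $\Gamma_n$ given by $\eta_i$, and let $(x_s)$ be its image in $R$, whose law does not depend on $n$. If $X_r=X_0$ as oriented edges, then $X_0\cdots X_{r-1}$ is a loop representing the cyclically reduced word $x_0\cdots x_{r-1}$. By \eqref{eq:birkhoff}, there is an integer $Q$, independent of $n$ and $i$, such that outside an event of probability less than $\delta^2/D$, all such loops with $r\geq Q$ are $i$-loops.

Let $r_j$ be the time of the $j$-th return to the oriented edge $X_0$, which is almost surely finite. Let $Y_j$ be the number of times $s\in[0,r_j)$ with $X_s\in\{p,\bar p\}$. For a fixed oriented edge $q$, consider the half-open intervals of time that start at a visit to $q$ and end $j$ visits later. Each time lies in at most $j$ of them, so stationarity gives $\mathbb E[Y_j\mathbf 1_{X_0=q}]\leq j\varphi_i(p)$. Summing over the $2|e|$ oriented edges in a natural edge $e$ of positive frequency yields
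\begin{equation}\label{eq:kac}
\mathbb E[\,Y_j\mid X_0\subset e\,]\leq2j\,\frac{\varphi_i(p)}{\varphi_i(e)}.
\end{equation}
By definition of $a_i(n)$, we can choose $e$ with $\varphi_i(e)\geq a_i(n)$ and $\mathbb P(X_0\subset e)=|e|\varphi_i(e)\geq\delta/D$.

If $\varphi_i(p)\leq\varphi_i(e)/(4Q)$, then \eqref{eq:kac} shows that $Y_Q=0$ with probability at least $\delta/(2D)$. As $r_Q\geq Q$, some $i$-loop avoids $p$. With $\kappa=\delta/(4DQ^2)$, this proves (1) since $\varphi_i(e)>1/(2n)$. It also proves (2) when $|e|<Q$, since then $\varphi_i(e)\geq\delta/(DQ)$.

If $|e|\geq Q$ and $\varphi_i(p)\leq(1-\delta)a_i(n)$, then the conditional expectation of $Y_1$ is at most $2(1-\delta)$. By Markov's inequality, the event that $X_0\subset e$ and $Y_1\leq1$ has probability at least $\delta^2/D$. On this event $r_1\geq|e|\geq Q$, which gives the required $i$-loop.
\end{proof}

Next, we check that different currents use different edges. Partition the edges of $\Gamma_n$ into sets $E_1(n),\ldots,E_k(n)$ so that $\varphi_i=\max_j\varphi_j$ on $E_i(n)$.

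\begin{lem}\label{lem:singular}
For every $\eps>0$, there is a $C$ such that for every $n$ and $i$, the edges outside $E_i(n)$ have total $\eta_i$-frequency at most $\eps$ once at most $C$ of them are discarded. Consequently, for every $c>0$, only $o(n)$ edges outside $E_i(n)$ satisfy $\varphi_i\geq c/n$.
\end{lem}

\begin{proof}
Let $j\neq i$. By mutual singularity, there is an $M$ and a set $W$ of paths in $R$, depending only on $x_{-M}\cdots x_M$, such that the $\eta_i$-measure of $W$ and the $\eta_j$-measure of its complement add up to at most $\eps/k$. Discard the first and last $M$ edges of each natural edge of $\Gamma_n$. For every remaining oriented edge $q$, the condition $X_0=q$ determines $x_{-M}\cdots x_M$, so it forces the projected path either into $W$ or into its complement. Hence the sum of $\min(\varphi_i,\varphi_j)$ over the remaining edges is at most $\eps/k$. This minimum is $\varphi_i$ on $E_j(n)$, and summing over $j$ gives the first assertion. The number of edges in the second assertion is then at most $C+\eps n/c$ for every $\eps$.
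\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Suppose that an edge $p$ of $\Gamma_n$ is crossed at most once by an $i$-loop $g_i$, and is avoided by a $j$-loop $g_j$ for each $j\neq i$. If $g_i$ avoids $p$, then $\Gamma_n\setminus p$ represents a proper system carrying all these loops. Otherwise, $p$ does not separate and $F=\pi_1(\Gamma_n\setminus p)*\langle g_i\rangle$ for a suitable conjugate of $g_i$, and these two factors form the required system. We may therefore assume, for a contradiction, that there is no such edge.

By Lemma \ref{lem:singular}, all but $o(n)$ edges of $E_i(n)$ satisfy $\varphi_j\leq\kappa/n$ for every $j\neq i$. At most $1/\kappa$ edges satisfy $\varphi_i>\kappa$. Lemma \ref{lem:loops} and our assumption thus imply that
\begin{equation}\label{eq:even}
\varphi_i(p)>(1-\delta)a_i(n)\quad\text{for all but $o(n)$ edges }p\in E_i(n).
\end{equation}
Put $\nu_i(n)=\#E_i(n)$ and $y_i(n)=1/a_i(n)<2n$. Since frequencies add up to $1$, \eqref{eq:even} gives $(1-\delta)\nu_i(n)\leq y_i(n)+o(n)$. On the other hand, the edges with $\varphi_i\leq a_i(n)$ have total frequency more than $1-\delta$, so Lemma \ref{lem:singular} with $\eps=\delta$ gives $(1-2\delta)y_i(n)\leq\nu_i(n)+C$. Therefore
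\begin{equation}\label{eq:count}
|y_i(n)-\nu_i(n)|\leq5\delta n\quad\text{for all large }n.
\end{equation}

Fix a large $n$. For $n\leq s\leq2n$, we have $\sum_i\nu_i(s)=s$ and hence $|\sum_iy_i(s)-s|\leq10k\delta n$. The $y_i$ are non-decreasing, so each of them increases by at most $20k\delta n+1$ at each step in this range, and one of them satisfies $y_i(2n)-y_i(n)\geq n/(2k)$. Fix this $i$, write $y=y_i(2n)$, and let $s\in[n,2n]$ be the last time at which
\begin{equation}\label{eq:gap}
y-y_i(s)\geq\frac n{16k}.
\end{equation}
The bound on the steps gives $y-y_i(s)\leq n/(8k)\leq y/4$, so that
\begin{equation}\label{eq:half}
a_i(s)\leq\frac4{3y}<\frac{2(1-\delta)}y.
\end{equation}

Call an edge of $\Gamma_{2n}$ \emph{heavy} if $\varphi_i>(1-\delta)/y$ on it. By \eqref{eq:even} and \eqref{eq:count}, there are at least $y-10\delta n-o(n)$ heavy edges. Those that lie over edges of $\Gamma_s$ with $\varphi_i>a_i(s)$ have total frequency less than $\delta$, so their number is at most $\delta y/(1-\delta)\leq5\delta n$. The other heavy edges have pairwise distinct images in $\Gamma_s$ by \eqref{eq:half}. These images have frequency at least $(1-\delta)/y\geq1/(8s)$, so by Lemma \ref{lem:singular} and \eqref{eq:count} there are at most $\nu_i(s)+o(n)\leq y_i(s)+10\delta n+o(n)$ of them. Altogether,
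\[
y-y_i(s)\leq25\delta n+o(n)=\frac n{20k^2}+o(n),
\]
which contradicts \eqref{eq:gap} for large $n$.
\end{proof}

We call $\lambda_H$ a \emph{pinching function} if $H\in\cv(\calA)$ for a non-empty proper system $\calA$. Pinching functions belong to $\calB$ by Theorem \ref{thm:classification}.

\begin{cor}\label{cor:dense}
Pinching functions are dense in $\calB$.
\end{cor}

\begin{proof}
Let $f\in\calB$ and let $G_n$ be as in Lemma \ref{lem:criterion}. By Theorem \ref{thm:classification} and White's theorem, $f=\max_i\ip\cdot{\eta_i}$ for finitely many pairwise non-proportional ergodic currents $\eta_i$, which now include multiples of the candidates of $H$. Their sum is thin by Corollary \ref{cor:boundary}. By Theorem \ref{thm:approx}, there are proper systems $\calA_m$ carrying currents $\alpha_i^m$ that converge to $\eta_i$ as $m\to\infty$. For fixed $n$, the pinching functions of $H_m=G_n|\calA_m$ satisfy
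\[
\max_i\frac{\ip\cdot{\alpha_i^m}}{\ip{G_n}{\alpha_i^m}}\leq\lambda_{H_m}\leq\lambda_{G_n}.
\]
As $\ip{G_n}{\eta_i}\leq f(G_n)$, they accumulate on a function that lies between $f/f(G_n)$ and $\lambda_{G_n}$. Both bounds converge to $f$ as $n\to\infty$.
\end{proof}

\section{Limits of twists}\label{sec:twists}

Theorem \ref{thm:classification} restricts the currents that appear in a Busemann point. In contrast, twisting along a separating edge lets us insert any current carried by a non-cyclic proper free factor into a horofunction.

\begin{lem}\label{lem:twist}
Let $F=A*B$ with $A$ and $B$ non-trivial, let $\calA$ be a system whose factors are each conjugate into $A$ or $B$, and let $H\in\cv(\calA)$. Let $\alpha$ and $\beta$ be currents carried by $A$ and $B$ respectively, with $\alpha=0$ if $A$ is cyclic and $\beta=0$ if $B$ is cyclic. Then
\[
f=\max\{\lambda_H,\ip\cdot{\alpha+\beta}\}
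\]
belongs to $\partial\calC$ unless it is zero.
\end{lem}

\begin{proof}
If we join a graph for $A$ to a graph for $B$ by an edge, then the value of $f$ does not depend on the length of that edge. Hence $\inf_{\CV}f=0$, and by Corollary \ref{cor:boundary} it suffices to show that $f\in\calC$. This condition passes to positive limits. We can complete the components of $H$ to graphs $H_A\in\cv(A)$ and $H_B\in\cv(B)$ by adding edges, and $\lambda_{(H_A,H_B)}$ tends to $\lambda_H$ as the new edges become long. We may thus assume that $H=(H_A,H_B)$. By density, we may also assume that $\alpha=s\eta_u$ and $\beta=t\eta_v$ with $u\in A$ and $v\in B$ non-trivial and $s,t\geq0$.

Put $u_n=u^{\lfloor sn\rfloor}$ and $v_n=v^{\lfloor tn\rfloor}$, and pick points $o_A$ and $o_B$ in the universal covers of $H_A$ and $H_B$. Form an $F$-tree from the translates of these two trees by equivariantly joining $u_n^{-1}o_A$ to $v_no_B$ with an edge of length $n$. Let $G_n\in\cv$ be its quotient. Given $T\in\cv$, fix optimal equivariant maps from the two trees to the universal cover of $T$. They send the endpoints of the new edge to points at distance at most $n\ip T{\alpha+\beta}+O(1)$, so $\limsup_n\lambda_{G_n}(T)\leq f(T)$.

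In the other direction, $\lambda_{G_n}\geq\lambda_H$. Choose non-trivial elements $x\in A$ and $y\in B$ such that $x$ does not commute with $u$ if $s>0$ and $y$ does not commute with $v$ if $t>0$. The element
\[
g_n=(u_n^{-1}xu_n)(v_nyv_n^{-1})
\]
has length at most $2n+O(1)$ in $G_n$. In a basis of $F$ adapted to $A*B$, only boundedly many letters cancel when this word is cyclically reduced. Thus $\eta_{g_n}/n\to2(\alpha+\beta)$, and $\liminf_n\lambda_{G_n}(T)\geq\ip T{\alpha+\beta}$.
\end{proof}

Observe that for every proper system $\calA$, there is a decomposition $F=A*B$ as in the lemma. Combining this with the approximation theorem gives all horofunctions up to bounded error.

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
If $f\in\partial\calC$ and $\sigma$ is the sum of the currents from Corollary \ref{cor:boundary}, then $f\leq\ip\cdot\sigma\leq c_Nf$. In particular, $\sigma$ is non-zero and thin.

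Conversely, let $\eta\neq0$ be thin. By the Krein--Milman theorem, $\eta$ is a limit of finite sums of ergodic currents supported in its support. These sums are thin by Proposition \ref{prop:thin}. By Theorem \ref{thm:approx}, there are thus non-trivial decompositions $F=A_m*B_m$ and currents $\alpha_m$ and $\beta_m$, carried by $A_m$ and $B_m$, such that $\alpha_m+\beta_m\to\eta$. Let $f_m=\ip\cdot{\alpha_m+\beta_m}$ if neither factor is cyclic, and $f_m=\max\{\ip\cdot{\alpha_m},\ip\cdot{\beta_m}\}$ otherwise. The length function of a non-zero current carried by a cyclic factor is the pinching function of a circle, so Lemma \ref{lem:twist} gives $f_m\in\calC$ in all cases. A subsequence converges to some $f\in\calC$ with
\[
\tfrac12\ip\cdot\eta\leq f\leq\ip\cdot\eta,
\]
and $f\in\partial\calC$ by Corollary \ref{cor:boundary}.
\end{proof}

For the last theorem, we need a way to tell limits of twists apart from nearby Busemann points. Let $\Gamma$ be a marked graph and let $\Delta_\Gamma\subset\cv$ be the open cone of metrics on it, with the lengths of the natural edges as coordinates. By Corollary \ref{cor:boundary}, the restriction of any $f\in\calC$ to $\Delta_\Gamma$ is a maximum of at most $c_N$ linear forms with non-negative coefficients. Let $\pc_\Gamma(f)$ be the least number of forms needed. In any expression of this restriction as a maximum of finitely many distinct forms, the ones that are needed are those that are strictly larger than the others at some point. We call them the \emph{pieces} of $f$. The coefficients of the pieces stay bounded along a convergent sequence in $\calC$, so each set $\{\pc_\Gamma\leq r\}$ is closed.

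\begin{proof}[Proof of Theorem \ref{thm:nowhere}]
Suppose that a non-empty open set $U\subset\partial\calC$ is contained in the closure of $\calB$. By Corollary \ref{cor:dense}, every non-empty open subset of $U$ contains a pinching function.

Take $\lambda_H\in U$. If $H$ is a single circle, add a second circle representing another element of a basis. The new pinching function is still in $U$ if this circle is long enough. We may therefore assume that $H$ contains two distinct embedded circles. Complete $H$ to a marked metric graph $\Gamma$. The two circles, normalized by their lengths in $H$, give distinct linear forms on $\Delta_\Gamma$ that are at most $\lambda_H$ and agree with it at $\Gamma$. Hence $\lambda_H$ is not linear on $\Delta_\Gamma$, and the maximum $r$ of $\pc_\Gamma$ on $U$ is at least $2$.

The subset of $U$ where $\pc_\Gamma=r$ is open, so it contains a pinching function $f=\lambda_{H'}$. Choose a decomposition $F=A*B$ as in Lemma \ref{lem:twist} for the system underlying $H'$. The pieces of $f$ are given by multiples $\sigma_1,\ldots,\sigma_r$ of counting currents of candidates of $H'$, each of which is carried by $A$ or $B$. Since $N\geq3$, at most one of these two factors is cyclic, and a cyclic factor accounts for at most one piece. As $r\geq2$, we may assume that $A$ is not cyclic and carries $\sigma_1$.

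Consider two elements of a basis of $A$ and the vectors that count how many times their loops cross each natural edge of $\Gamma$. Modulo $2$, these vectors are independent classes in $H_1(\Gamma;\mathbb Z/2)$, so they are not proportional. Hence $A$ carries a current $\tau$ whose linear form on $\Delta_\Gamma$ is not proportional to that of $\sigma_1$. For each $j$, pick $T_j\in\Delta_\Gamma$ where the $j$-th piece is strictly the largest, and scale $\tau$ so that $\ip{T_1}\tau=\ip{T_1}{\sigma_1}$. By Lemma \ref{lem:twist}, the function
\[
f_\eps=\max\{\lambda_{H'},\ip\cdot{(1-\eps)\sigma_1+\eps\tau}\}
\]
belongs to $\partial\calC$ for $0<\eps<1$. It tends to $f$ as $\eps\to0$, so it lies in $U$ for small $\eps$.

For small $\eps$ and $j\geq2$, the form of $\sigma_j$ is still strictly the largest at $T_j$. The hyperplane $\ip\cdot\tau=\ip\cdot{\sigma_1}$ passes through $T_1$. Near $T_1$, the form of $\sigma_1$ is strictly the largest on one side of this hyperplane, and the new form is strictly the largest on the other side. Thus $\pc_\Gamma(f_\eps)=r+1$, which contradicts the choice of $r$.
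\end{proof}

\end{document}
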